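# A short proof of almost linear kernels for covering and packing on nowhere dense classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn, Kim and Kwon proved that $(p,r,\mathcal F)$-Covering and $(p,r,\mathcal F)$-Packing have almost linear kernels on nowhere dense classes and linear kernels on classes of bounded expansion. We give a short proof for their full range of parameters. One algorithm, consisting of two reduction rules, handles both problems. It needs no approximation algorithm, VC-dimension, neighbourhood complexity or closure lemma. The only result used without proof is the standard bound on weak colouring numbers.

## 1. Introduction

A *$j$-shallow minor* of a graph is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $j$. A class is *nowhere dense* if, for each $j$, some clique is not a $j$-shallow minor of any member. It has *bounded expansion* if, for each $j$, these minors have bounded average degree. Both properties survive closure under subgraphs, so we assume our classes are closed under subgraphs.

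Fix $p\ge0$ and a nonempty family $\mathcal F$ of connected graphs, each with between $1$ and $d$ vertices. In $G^p$, distinct vertices are adjacent when their distance in $G$ is at most $p$. An *instance* is a pair $(G,A)$ with $A\subseteq V(G)$. A *copy* is a set $B\subseteq A$ such that $G^p[B]$ is isomorphic to a member of $\mathcal F$.

- An *$r$-cover* is a set $D\subseteq V(G)$ within distance $r$ of every copy. Its minimum size is $\gamma_r(G,A)$.
- An *$r$-packing* is a family of copies at pairwise distance greater than $r$. Its maximum size is $\alpha_r(G,A)$.

We omit $A$ when $A=V(G)$.

**Theorem 1** (Ahn, Kim and Kwon [1, Theorems 1.1 and 1.2]). *Let $\mathcal C$ be nowhere dense, $r\ge0$ and $\varepsilon>0$. There are a constant $g=g(\mathcal C,r,d,\varepsilon)$ and polynomial-time algorithms that, given $G\in\mathcal C$ and $k\in\mathbb N$, do the following.*

1. *If $p\le2r+1$: correctly report $\gamma_r(G)>k$, or output a graph $G'$ with at most $gk^{1+\varepsilon}$ vertices such that $\gamma_r(G)\le k\iff\gamma_r(G')\le k+1$.*
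2. *If $p\le2\lfloor r/2\rfloor+1$: correctly report $\alpha_r(G)=0$ or $\alpha_r(G)>k$, or output a graph $G'$ with at most $gk^{1+\varepsilon}$ vertices such that $\alpha_r(G)\ge k\iff\alpha_r(G')\ge k+1$.*

They also obtain $\varepsilon=0$ for bounded expansion, and the same bounds for the annotated problems, whose input is an instance $(G,A)$. We prove all these statements.

### Previous work

The case $\mathcal F=\{K_1\}$ was known earlier. Distance-$r$ domination is due to Drange et al. [3] for bounded expansion and to Eickmeyer et al. [4] for nowhere dense classes. Distance-$r$ independence is due to Pilipczuk and Siebertz [8]. Einarson and Reidl [5] unified these two problems on classes of bounded expansion.

The only proof of Theorem 1 that I know is that of [1]. Besides weak colouring numbers and algorithmic uniform quasi-wideness, it uses the almost linear bound on projection profiles, two closure lemmas, bounds on VC-dimension, and hitting-set approximation. It develops three approximation algorithms and two separate irrelevant-vertex arguments. Its packing kernel calls its covering kernel.

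### What is new

The contribution is a simpler proof. It goes through the following mild strengthening of the annotated results of [1].

**Theorem 2.** *Let $\mathcal C$ be nowhere dense, $s\ge0$ and $p\le2s+1$. There is a polynomial-time algorithm that, given $(G,A)$ with $G\in\mathcal C$, finds $Y\subseteq V(G)$ and $Z\subseteq A\cap Y$ such that $(G[Y],Z)$ and $(G,A)$ have the same values of $\gamma_s$, $\alpha_{2s}$ and $\alpha_{2s+1}$. For every $\varepsilon>0$,*
$$|Y|=O_{\mathcal C,s,d,\varepsilon}\big(\alpha_{2s+1}(G,A)^{1+\varepsilon}\big).$$
*If $\mathcal C$ has bounded expansion, this also holds for $\varepsilon=0$.*

Three points make the proof short.

1. Lemma 3 cuts many vertices off from one another *and from a prescribed set* by deleting a *constant* number of vertices. The sets exchanged in [1] have size $k^{O(\varepsilon)}$. Ours can be found by exhaustive search, so no approximate solution is needed. An optimal packing appears only in the analysis.
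2. The same lemma bounds the number of vertices outside $A$. This replaces the counting of projection profiles and the path closure.
3. We analyse only the final instance. If it has $n$ vertices, we may lose factors $n^\eta$ and solve for $n$ at the end.

A single gadget then removes the annotation for both problems. As in [1], the exponent of the running time depends on $\mathcal C$, $r$ and $d$, and $G'$ need not lie in $\mathcal C$. No improvement in running time is claimed.

**Borrowed ideas.** Finding irrelevant vertices through quasi-wideness goes back to Dawar and Kreutzer [2]. The exchange arguments and the hub gadget descend from [3, 8], and intermediate bounds of the form $kn^\eta$ occur in [3]. Swapping one component of a copy and using a minimal graph in the gadget are ideas of [1]. The configuration in Rule 1 resembles the water lilies of [5], where kernels serving several problems at once also appear. Grouping vertices by a largest weakly reachable vertex is familiar from work on neighbourhood complexity, such as [4].

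## 2. The sparsity lemma

For $S\subseteq V(G)$ and $z\notin S$, let $N_S^j(z)$ be the set of vertices at distance at most $j$ from $z$ in $G-S$.

Given a linear order on $V(G)$, let $W_j[v]$ be the set of vertices $w$ for which some path of length at most $j$ from $v$ to $w$ has $w$ as its least vertex. In particular $v\in W_j[v]$.

Fix a nowhere dense class $\mathcal C$. We use two standard facts, both only as existence statements.

**Fact A** (weak colouring numbers [7, 10]). *For all $j$ and $\eta>0$, every $n$-vertex graph in $\mathcal C$ has an order with $\max_v|W_j[v]|=O_{\mathcal C,j,\eta}(n^\eta)$. If $\mathcal C$ has bounded expansion, this also holds for $\eta=0$.*

**Fact B** (polynomial uniform quasi-wideness [6, 9]). *For every $R$ there is an integer $a\ge1$ with the following property. If $G\in\mathcal C$, $t\ge2$ is an integer, and $U\subseteq V(G)$ has at least $t^a$ vertices, then there are a set $S$ with $|S|\le a$ and $t$ vertices $z\in U\setminus S$ whose balls $N_S^R(z)$ are pairwise disjoint.*

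For completeness, the appendix derives Fact B from the definition of nowhere denseness. The next lemma is our only use of sparsity.

**Lemma 3.** *Let $R$ and $a$ be as in Fact B. For all integers $M\ge1$ and all $\eta>0$ there is $\kappa$ with the following property. Let $G\in\mathcal C$ have $n$ vertices, and let $U,X\subseteq V(G)$ satisfy $X\ne\emptyset$ and $|U|\ge\kappa n^\eta|X|$. Then there are a set $S$ with $|S|\le a$ and $M$ vertices $z\in U\setminus S$ whose balls $N_S^R(z)$ are pairwise disjoint and miss $X$. If $\mathcal C$ has bounded expansion, this also holds for $\eta=0$.*

*Proof.* By Fact A, choose an order with $c:=\max_v|W_{2R}[v]|=O(n^{\eta/(a+1)})$. Choose $\kappa$, independent of $G$, so that $\kappa n^\eta\ge c(M+c)^a$. Put
$$X^+=\bigcup_{x\in X}W_R[x],\qquad Q_u=W_R[u]\cap X^+\quad(u\in U).$$
Every path of length at most $R$ from $u$ to $X$ meets $Q_u$, namely in its least vertex.

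Let $y_u$ be the largest vertex of $Q_u$, or any vertex of $X^+$ if $Q_u$ is empty. Then $Q_u\subseteq W_{2R}[y_u]$. Indeed, for $w\in Q_u$, the paths witnessing $y_u,w\in W_R[u]$ form a walk from $y_u$ to $w$ of length at most $2R$ whose least vertex is $w$.

Since $|X^+|\le c|X|$, at least $(M+c)^a$ vertices $u$ have the same $y_u=y$. Apply Fact B to them to obtain $S$ and $M+c$ disjoint balls. At least $M$ of these balls miss $W_{2R}[y]$. Such a ball $N_S^R(u)$ misses $Q_u$, so it contains no path of length at most $R$ from $u$ to $X$. Hence it misses $X$. ∎

## 3. Two reduction rules

Fix $s\ge0$, put $q=2s+1$, and assume $p\le q$. A vertex or set *covers* a copy if it is within distance $s$ of it, and "cover" means $s$-cover. Until the proof of Theorem 1, $r$ denotes either $2s$ or $2s+1$. We use two immediate observations.

**(1)** A vertex covers at most one member of an $r$-packing. In particular, $\alpha_q\le\alpha_{2s}\le\gamma_s$.

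**(2)** Every vertex of a path of length at most $q$ is within distance $s$ of one of its ends.

Put $\rho=(d+1)q$, let $a$ be the constant of Fact B for $R=2\rho$, and put $m=d(a+1)$. The following notions refer to an instance $(G,A)$ and a set $S\subseteq V(G)$ with $|S|\le a$.

- The *profile* of a vertex $v$ is the vector $\big(\min\{\operatorname{dist}_G(v,x),q+1\}\big)_{x\in S}$.
- The *type* of $z\notin S$ is the set of graphs $G^p[K]$ with $K\subseteq A\cap N_S^{(d-1)q}(z)$ and $|K|\le d$. Here each vertex is labelled by its profile, and graphs are taken up to label-preserving isomorphism.
- The *petal* of $z\notin S$ is $P(z)=N_S^\rho(z)$.
- A copy is *free* if $S$ does not cover it. A vertex $z\notin S$ is *clean* if its petal meets no free copy.

There are at most $(q+2)^a$ profiles, so the number of types is at most a constant $\tau=\tau(a,d,q)$. Splitting a path at a vertex of $S$ gives:

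**(3)** If $u$ and $u'$ have the same profile, and some $u$–$v$ path of length $j\le q$ meets $S$, then $\operatorname{dist}_G(u',v)\le j$.

**Rule 1.** Suppose that, for some $S$ with $|S|\le a$, there are clean vertices $z_0,\dots,z_m\in A\setminus S$ of the same type with pairwise disjoint petals. Remove $z_0$ from $A$, keeping it in $G$.

**Rule 2.** Delete a vertex $v\notin A$ from $G$ if both of the following hold.

- (i) Any two vertices of $A$ at distance at most $q$ in $G$ have the same distance in $G-v$.
- (ii) For every $u\in V(G)$ there is $u'\ne v$ such that each vertex of $A$ within distance $s$ of $u$ in $G$ is within distance $s$ of $u'$ in $G-v$.

**Lemma 4.** *Both rules preserve $\gamma_s$, $\alpha_{2s}$ and $\alpha_{2s+1}$.*

*Proof.* For Rule 2, condition (i) preserves the copies and the packings. A cover in $G-v$ is a cover in $G$, and (ii) turns a cover in $G$ into a cover in $G-v$ that is no larger.

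Rule 1 cannot increase any of the three values. We show that it cannot decrease them. Write $P_i=P(z_i)$.

*Replacing a copy.* Let $B$ be a copy containing $z_0$. It has at most $d-1$ other vertices, so
$$J=\{i\in\{1,\dots,m\}:P_i\cap B=\emptyset\}$$
has at least $da+1$ elements. For each $i\in J$ we construct a copy $B_i\not\ni z_0$ such that:

**(4)** If $j\le q$ and $\operatorname{dist}_G(v,B_i)\le j<\operatorname{dist}_G(v,B)$, then $v\in N_S^{dq}(z_i)$.

Let $K$ be the vertex set of the component of $(G-S)^p[B\setminus S]$ containing $z_0$. Then $K\subseteq N_S^{(d-1)q}(z_0)$. As the types agree, there are a set $K_i\subseteq A\cap N_S^{(d-1)q}(z_i)$ and a profile-preserving isomorphism $b\mapsto b'$ from $G^p[K]$ to $G^p[K_i]$. The set $K_i\subseteq P_i$ is disjoint from $B$. Put
$$B_i=(B\setminus K)\cup K_i.$$

Let $b\in K$ and $u\in B\setminus K$. Every $b$–$u$ path of length at most $p$ meets $S$, by the choice of $K$. So does every $b'$–$u$ path of length at most $p$, because $u\notin P_i$. By (3), $bu$ is an edge of $G^p$ exactly when $b'u$ is. Thus $B_i$ is a copy.

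To prove (4), take a shortest path from $v$ to $B_i$. It cannot end in $B$, so it ends at some $b'\in K_i$. It avoids $S$, since otherwise (3) would give $\operatorname{dist}_G(v,b)\le j$. This proves (4).

*Covering.* Let $D$ be a minimum cover of $(G,A\setminus\{z_0\})$, and suppose it fails to cover a copy $B$ of $(G,A)$. Then $z_0\in B$. For each $i\in J$, some $v_i\in D$ covers $B_i$. By (4), $v_i\in N_S^{dq}(z_i)$, so the $v_i$ are distinct.

No $v_i$ covers a free copy. A path of length at most $s$ from $v_i$ to a free copy would avoid $S$, so that copy would meet $P_i$, although $z_i$ is clean. Hence $S$ covers every copy that some $v_i$ covers. Since $|J|>|S|$, replacing all the $v_i$ by $S$ gives a smaller cover, a contradiction.

*Packing.* Let $I$ be a maximum $r$-packing of $(G,A)$. We may assume that some $B\in I$ contains $z_0$. By (1), at most $a$ members of $I$ are not free, and together they have at most $da$ vertices. The free members meet none of the petals $P_i$. So for some $i\in J$, the petal $P_i$ misses every member of $I$.

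By (4) with $j=r$, every member of $I\setminus\{B\}$ is at distance greater than $r$ from $B_i$. Replacing $B$ by $B_i$ gives an $r$-packing of the same size that avoids $z_0$. ∎

## 4. Reduced instances are small

*Proof of Theorem 2.* If there is no copy, output $Y=Z=\emptyset$. Otherwise, apply the rules as long as possible. Since $a$, $m$ and $d$ are constants, exhaustive search tests both rules in polynomial time. Each application decreases $|V(G)|+|A|$, and Lemma 4 shows that it preserves the three values.

Now let $(G,A)$ denote the final instance, with $n=|V(G)|$ and $\alpha=\alpha_q(G,A)\ge1$. Fix $\eta>0$. We apply Lemma 3 twice, with $R=2\rho$.

**Step 1: $|A|=O(\alpha n^\eta)$.** Let $I$ be a maximum $q$-packing and $X$ its union, so $1\le|X|\le d\alpha$. Suppose that $U=A$ is large enough for Lemma 3 with $M=\tau m+a+1$. We obtain $S$ and $M$ vertices $z\in A\setminus S$ whose balls $N_S^{2\rho}(z)$ are pairwise disjoint and miss $X$.

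For each of these $z$ that is not clean, choose a free copy $C_z$ meeting $P(z)$. By (2), a path of length at most $q$ with both ends in free copies avoids $S$. Since $G^p[C_z]$ is connected, this gives
$$C_z\subseteq N_S^{\rho+(d-1)q}(z).$$
For the same reason, every free copy within distance $q$ of $C_z$ meets $N_S^{\rho+dq}(z)\subseteq N_S^{2\rho}(z)$.

Therefore the copies $C_z$, together with the free members of $I$, form a $q$-packing. By (1), at most $a$ members of $I$ are not free. As $I$ is maximum, at most $a$ of our vertices are not clean. Among the at least $\tau m+1$ clean ones, $m+1$ have the same type. So Rule 1 applies, a contradiction.

**Step 2: $n=O(|A|n^\eta)$.** Suppose that $U=V(G)$ is large enough for Lemma 3 with $X=A$ and $M=(q+2)^a+a^2q+1$. We obtain $S$ and $M$ disjoint balls that miss $A$.

Let $T$ consist of one vertex of each profile that occurs, together with the vertices of one shortest path between each two vertices of $S$ at distance at most $q$. Then $|T|<M$, so one of the balls, say $N_S^{2\rho}(v)$, misses $A\cup T$. We claim:

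**(5)** If $x,y\notin P(v)$ and $\operatorname{dist}_G(x,y)\le q$, then $\operatorname{dist}_{G-v}(x,y)=\operatorname{dist}_G(x,y)$.

Indeed, a shortest $x$–$y$ path through $v$ meets $S$ on both sides of $v$, since $x,y\notin P(v)$. Replace the segment between two such vertices of $S$ by the shortest path stored in $T$. The resulting walk avoids $v$ and is no longer.

Statement (5) gives condition (i) of Rule 2. It also gives (ii) for $u\notin P(v)$, with $u'=u$.

For $u\in P(v)$, choose $u'\in T$ with the same profile. Every path of length at most $s$ from $u$ to $A$ meets $S$, because $N_S^{2\rho}(v)$ misses $A$. By (3), its end in $A$ is within distance $s$ of $u'$ in $G$, and by (5) also in $G-v$. So Rule 2 applies, a contradiction.

The two steps give $n=O(\alpha n^{2\eta})$. Choosing $\eta$ with $1/(1-2\eta)=1+\varepsilon$ yields $n=O(\alpha^{1+\varepsilon})$. For bounded expansion, take $\eta=0$. ∎

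## 5. Removing the annotation

**Lemma 5.** *Suppose $p\ge1$ or $K_1\in\mathcal F$, and let $\pi\in\{\gamma_s,\alpha_{2s},\alpha_{2s+1}\}$. From any instance $(G,A)$ one can construct in polynomial time a graph $G'$ with $O(|V(G)|+1)$ vertices such that $\pi(G')=\pi(G,A)+1$.*

*Proof.* Put $\ell=s$ if $\pi=\gamma_s$, and $\ell=r-s$ if $\pi=\alpha_r$. In both cases $\ell\ge s$.

*The gadget.* Let $H$ be a graph with the fewest vertices that has a vertex $h$ and a copy $B^*$ at distance exactly $\ell$ from each other. Such graphs exist: take $F\in\mathcal F$, with $F=K_1$ if $p=0$, replace each edge by a path of length $p$, and attach a pendant path of length $\ell$ to an original vertex. The graph $H$ does not depend on the input. It is connected by minimality, since each copy lies in one component. Moreover:

**(6)** In $H$, every vertex is within distance $\ell$ of every copy.

Suppose instead that $\operatorname{dist}_H(v,B)>\ell$ for a copy $B$. By (2), no path of length at most $p$ between vertices of $B$ uses $v$, so $B$ is a copy in $H-v$. A shortest $B$–$v$ path contains a vertex at distance exactly $\ell$ from $B$ in $H-v$. This contradicts minimality.

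*The construction.* If $s=0$, first replace $G$ by $G[A]$. This preserves $\pi$, because only distances at most $1$ within $A$ matter and vertices outside $A$ cover nothing. Form $G'$ from the disjoint union of $G$ and $H$ by joining every vertex of $V(G)\setminus A$ to $h$ with a new path of length $s$.

Distances within $H$ are unchanged. Also $\operatorname{dist}_{G'}(h,A)\ge s+1$, so every path of length at most $q$ between vertices of $A$ avoids $h$ and lies in $G$. Thus the copies of $G'$ inside $A$ are exactly those of $(G,A)$, and they form the same packings. Call these copies *old* and all others *new*.

A new copy is within distance $s$ of $h$ or lies in $H$. To see this, let $B$ be a copy with $\operatorname{dist}_{G'}(h,B)>s$. Then $B\subseteq A\cup V(H)$. Any path from $B\cap A$ to $B\cap V(H)$ passes through $h$ and has length at least $2s+2>p$. By connectivity, $B\subseteq A$ or $B\subseteq V(H)$. Together with (6), this also shows that every new copy is within distance $\ell$ of $h$.

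*Covering.* Adding $h$ to a cover of $(G,A)$ gives a cover of $G'$. Conversely, a cover of $G'$ contains a vertex of $H$, because all other vertices are at distance greater than $s$ from $B^*$. Discard its vertices in $H$, and move each of its vertices in the interior of a new path to that path's end in $G$. Paths of length at most $s$ that end in $A$ avoid $h$, so the result is a strictly smaller cover of $(G,A)$.

*Packing.* We have $\operatorname{dist}_{G'}(B^*,A)\ge\ell+s+1>r$, so $B^*$ extends every $r$-packing of old copies. Conversely, any two new copies are within distance $r$. If both lie in $H$, this follows from (6). Otherwise one is within distance $s$ of $h$ and the other within distance $\ell$. So an $r$-packing of $G'$ contains at most one new copy. ∎

*Proof of Theorem 1.* First test whether $G$ has a copy. If not, output the null graph for covering and report $\alpha_r(G)=0$ for packing. If it has a copy and $k=0$, report that the optimum exceeds $k$. We may therefore assume $k\ge1$ and the hypothesis of Lemma 5.

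For covering put $s=r$ and $\pi=\gamma_r$. For packing put $s=\lfloor r/2\rfloor$ and $\pi=\alpha_r$. In both cases the assumption on $p$ is exactly $p\le2s+1$.

Apply Theorem 2 to $(G,V(G))$, and let $\kappa$ be the constant in its size bound. We may take $\kappa$ to be an integer and $\varepsilon$ to be rational. If $|Y|>\kappa k^{1+\varepsilon}$, then $\pi(G)\ge\alpha_{2s+1}(G)>k$ by (1), and we report this. Otherwise Lemma 5, applied to $(G[Y],Z)$, gives a graph $G'$ with $O(k^{1+\varepsilon})$ vertices and $\pi(G')=\pi(G)+1$.

For given $r$ and $d$ there are finitely many choices of $p$ and, up to isomorphism, of $\mathcal F$. So the constant depends only on $\mathcal C,r,d,\varepsilon$. ∎

The same proof works with $\varepsilon=0$ for bounded expansion. Starting from an arbitrary instance $(G,A)$ and omitting Lemma 5 gives the annotated kernels.

## Appendix: a direct proof of Fact B

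Choose $\omega\ge2$ so that $K_\omega$ is not a $2R$-shallow minor of any graph in $\mathcal C$, and put $t_0=2R\omega^2+\omega+1$. Call a pair $(S,U')$ *$(j,t)$-spread* if $\emptyset\ne U'\subseteq V(G)\setminus S$ and each ball $N_S^j(w)$ contains at most $|U'|/t$ vertices of $U'$.

**Claim.** *Let $0\le j\le2R$ and $t\ge t_0$ be integers. If $|U|\ge t^{(\omega+1)^j}$, there is a $(j,t)$-spread pair $(S,U')$ with $U'\subseteq U$ and $|S|\le\omega j$.*

*Proof.* For $j=0$, take $(\emptyset,U)$. For $j\ge1$, induction gives a $(j-1,t^{\omega+1})$-spread pair $(S_0,U_0)$. Put $\beta=\lfloor|U_0|/t^{\omega+1}\rfloor$. Every ball of radius $j-1$ in $G-S_0$ contains at most $\beta$ vertices of $U_0$. In particular $\beta\ge1$.

For $i=1,\dots,\omega$, proceed as follows. If $(S_{i-1},U_{i-1})$ is $(j,t)$-spread, we are done. Otherwise some ball $N_{S_{i-1}}^j(w_i)$ contains more than $|U_{i-1}|/t$ vertices of $U_{i-1}$. Let $U_i$ consist of these vertices other than $w_i$, and put $S_i=S_{i-1}\cup\{w_i\}$. By induction on $i$, $|U_i|\ge\beta t^{\omega+1-i}$.

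Suppose all $\omega$ steps are performed, so $|U_\omega|\ge\beta t$. For $u\in U_\omega$, choose a path of length at most $j$ in $G-S_0$ from $u$ to each $w_i$. Remove the last vertex of each path, and let $T_u$ be the union of the remaining vertex sets. Then $|T_u|\le\omega j$ and $u\in T_u\subseteq N_{S_0}^{j-1}(u)$. Hence each vertex lies in at most $\beta$ of the sets $T_u$.

Since $\omega+\omega^2j<t$, we can greedily choose $u_1,\dots,u_\omega$ so that the sets $T_{u_i}$ are pairwise disjoint and avoid $w_1,\dots,w_\omega$. The sets $T_{u_i}\cup\{w_i\}$ are disjoint, are pairwise adjacent, and induce subgraphs of radius at most $j$. This contradicts the choice of $\omega$. ∎

Put $a=t_0(\omega+1)^{2R}$. Given $t\ge2$ and $|U|\ge t^a$, apply the claim with $j=2R$ and with $t^{t_0}\ge t_0$ in place of $t$. The resulting pair $(S,U')$ is in particular $(2R,t)$-spread, and $|S|\le a$. Greedily choose $t$ vertices of $U'$ at pairwise distance greater than $2R$ in $G-S$. This is possible because each choice excludes at most $|U'|/t$ vertices. Their balls of radius $R$ are pairwise disjoint. ∎
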